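\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\set}{\operatorname{set}}
\newcommand{\Fto}{\stackrel{\mathcal{F}}{\longrightarrow}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

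\title[Limits of Manifolds with Integral Curvature Bounds]{Volumes and Limits of
Manifolds with Integral Bounds on Ricci Curvature and Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study oriented Riemannian $n$-manifolds with bounded diameter and boundary area,
with the negative part of the Ricci curvature bounded in $L^p$, $p>n/2$, and with the
concave part of the mean curvature of the boundary bounded in $L^{n-1}$. This class is
precompact for the Sormani-Wenger Intrinsic Flat (SWIF) distance, and for $n\ge3$ both
exponents are optimal. With no smallness or noncollapsing assumption, we prove that
every limit has multiplicity one and that its mass is exactly the limiting volume of
the noncollapsed part of the manifolds. We also answer two questions of Perales: for
$n\ge3$, manifolds with nonnegative Ricci curvature, bounded diameter and minimal
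boundary of bounded area are not Gromov-Hausdorff precompact, and their
Gromov-Hausdorff limits need not be rectifiable.
\end{abstract}

\maketitle

\section{Introduction}

Limits of closed manifolds with a lower Ricci curvature bound are by now well
understood. A diameter bound gives Gromov-Hausdorff (GH) precompactness \cite{Gromov},
and in the absence of collapse the volume is continuous \cite{Colding, ChCo}.
Sormani-Wenger \cite{SW1} and Matveev-Portegies \cite{MP} showed that a noncollapsed GH
limit of oriented manifolds is also their Sormani-Wenger Intrinsic Flat (SWIF) limit.
By \cite{MP} it has multiplicity one and its mass measure is the Hausdorff measure
$\Hn$. Mondino-Perales \cite{MoPe} recently extended this to RCD spaces and to
noncollapsed strong Kato limits, still without boundary.

When there is a boundary, the GH precompactness theorems of Wong \cite{Wong} and
Bormann-Tewodrose \cite{BT} rely on control of its second fundamental form.
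Perales \cite{Per1} asked for control of the mean curvature only. She proved SWIF
precompactness for oriented manifolds with $\ric\ge0$ and uniform upper bounds on the
diameter, the boundary area and the inward mean curvature. Her theorem does not
identify the limit, and she left open whether such families are GH precompact and
whether their GH limits are rectifiable. Later she showed \cite{Per2} that the SWIF
limit contains the GH limit away from the limit of the boundaries. For this she assumed
$\ric\ge0$, noncollapsing, GH convergence of the boundaries, and bounds on the volume,
the area and the intrinsic diameters of the inner regions.

We weaken both curvature hypotheses of the compactness theorem in \cite{Per1} to
integral bounds with optimal exponents, we determine the limits under these weaker
hypotheses, and we settle the two questions.

Throughout, $n\ge2$, $p>n/2$, and $M$ is a compact connected Riemannian $n$-manifold
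with smooth, possibly empty, boundary. Its length metric is $d$ and $B(x,s)$ is an open
ball. We write
\[
r=d(\cdot,\partial M),\qquad M^\delta=\{r>\delta\},
\]
with $r=\infty$ if $\partial M=\emptyset$. As in \cite{Per1}, the mean curvature is
$H=\Delta r|_{\partial M}$, so that a Euclidean ball has $H<0$. We set
$H_+=\max\{H,0\}$, and $\rho(x)$ is the least number $\rho\ge0$ with $\ric_x\ge-\rho g$.
The letter $C$ stands for constants that depend only on $n$ and $p$, and $\omega_n$ is
the volume of the unit ball of $\R^n$.

In Section \ref{sec-bounds} we prove the following volume estimate.

\begin{thm}\label{thm-volume}
For every $\delta>0$,
\[
\vol(M\setminus M^\delta)^{\frac1{2p}}\le
\left(\int_{\partial M}\int_0^\delta\Big(1+\frac{tH_+}{n-1}\Big)^{n-1}dt\right)^{\frac1{2p}}
+C\delta\left(\int_M\rho^p\right)^{\frac1{2p}}.
\]
\end{thm}

For $\rho=0$ this is a Heintze-Karcher inequality \cite{HK, Per1}. Estimates with
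integral Ricci bounds go back to Gallot \cite{Gallot}, whose inequality involves
$\int H_+^{2p-1}$; see also \cite{Paeng, Chahine}. We need the smaller exponent $n-1$,
and we get it by the method of Petersen-Wei \cite{PW1}.

In Section \ref{sec-conv} we turn to convergence. Let $\cM=\cM(n,p,A,\Lambda,D)$ be
the class of oriented $M$ such that
\be\label{eq-class}
\vol(\partial M)\le A,\qquad \int_{\partial M}H_+^{n-1}\le\Lambda,\qquad
\int_M\rho^p\le\Lambda,\qquad \diam(M)\le D.
\ee
The constant $\Lambda$ need not be small. The families considered in \cite{Per1} lie
in classes of this form. To $M_j\in\cM$ we associate the integral current space
$(M_j,d_j,T_j)$, where $T_j$ is integration over $M_j$.

\begin{thm}\label{thm-compact}
Every sequence in $\cM$ has a subsequence that converges in the SWIF sense to an
$n$-dimensional integral current space, possibly the zero space.
\end{thm}

This fails if $n-1$ in \eqref{eq-class} is replaced by any smaller exponent
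(Example \ref{ex-H}), and it fails for $n\ge3$ and $p\le n/2$ (Example \ref{ex-Ric}).
Theorem \ref{thm-compact} follows quickly from Theorem \ref{thm-volume}. Most of our
work goes into the next theorem, which is the main result.

\begin{thm}\label{thm-main}
Suppose that $M_j\in\cM$ and $(M_j,d_j,T_j)\Fto(W,d,T)$.
\begin{enumerate}
\item The current $T$ has multiplicity one and its mass measure is $\|T\|=\Hn|_W$. For
each $\varepsilon>0$, $\Hn$-almost all of $W$ is covered by countably many
$(1+\varepsilon)$-bi-Lipschitz images of subsets of Euclidean $\R^n$.
\item Let $V_j(s,v)=\vol\{x\in M_j:\vol B(x,s)\ge v\}$. For $0<s\le1$,
\be\label{eq-mass}
\Hn(W)\le\lim_{v\to0}\liminf_{j\to\infty}V_j(s,v)
\le\lim_{v\to0}\limsup_{j\to\infty}V_j(s,v)\le\Hn(W)+C_1s,
\ee
where $C_1$ depends only on $n,p,A,\Lambda,D$.
\item Embed the spaces isometrically in a complete separable metric space in which
$T_j\to T$ in the flat distance. After passing to a subsequence, there is a set
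$W^\circ\subset W$ of full measure, open in the completion of $W$, with the following
property. Each $z\in W^\circ$ is a limit of points $x_j\in M_j$ with
$\liminf r(x_j)>0$. For small $s$ the closed $s$-balls about $x_j$ converge in the
Hausdorff distance to the closed $s$-ball about $z$ in $W$, and near $z$ the volume
measures converge weakly to $\Hn|_W$.
\end{enumerate}
\end{thm}

Letting $s\to0$ in \eqref{eq-mass} gives an exact formula for the mass of the limit.
It says that volume can be lost by collapse, but never by cancellation.

\begin{cor}\label{cor-VF}
In Theorem \ref{thm-main}, $\vol(M_j)\to\Hn(W)$ if and only if
\be\label{eq-nocollapse}
\lim_{v\to0}\limsup_{j\to\infty}\vol\{x\in M_j:\vol B(x,s)<v\}=0
\quad\text{for all }s>0.
\ee
This holds whenever $M_j$ also converges in the GH sense. In that case $W$ is the zero
space exactly when $\vol(M_j)\to0$.
\end{cor}

To our knowledge Theorem \ref{thm-main} is new already under the hypotheses of
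\cite{Per1}, and also for closed manifolds when $\Lambda$ is not small. For small
integral curvature and no collapse, volume convergence is due to Petersen-Wei
\cite{PW2}. The arguments of \cite{SW1, MP, MoPe, Per2} start from a GH limit and its
Cheeger-Colding structure. In $\cM$ there may be no GH limit, and a positive fraction
of the volume may collapse while the rest does not (Example \ref{ex-loss}). Our proof
uses no Cheeger-Colding theory. A nonlinear regularization of distance functions
rules out cancellation, and John's ellipsoid theorem then forces multiplicity one.

In Subsection \ref{ssec-examples} we give the examples just mentioned and answer the
two questions of \cite{Per1} in the negative, even for minimal boundaries.

\begin{thm}\label{thm-GH}
Let $n\ge3$ and let $X$ be a compact length space. Let $X'$ be obtained by identifying
a point of $X$ with a boundary point of the closed unit ball of $\R^n$. Each of $X$ and
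$X'$ is the GH limit of compact connected oriented $n$-manifolds with
\be\label{eq-minimal}
\ric(M_j)\ge0,\qquad H\equiv0,\qquad \sup_j\vol(\partial M_j)<\infty,\qquad
\sup_j\diam(M_j)<\infty.
\ee
For $X'$ one can arrange that $\vol(M_j)\to\omega_n$. There are also metrics on the
$n$-ball that satisfy \eqref{eq-minimal} and $\vol(M_j)\to\omega_n$ and have no GH
convergent subsequence.
\end{thm}

Taking $X$ to be the Hilbert cube gives limits that are not rectifiable in any
dimension. For $n=2$ the mean curvature is the second fundamental form, so
\eqref{eq-minimal} implies GH precompactness by \cite{Wong}.

\section{Volume and Jacobian Bounds}\label{sec-bounds}

We first compare the Laplacian and the volume element along a single geodesic. From
this we deduce Theorem \ref{thm-volume} and estimates for the noncollapsed part of
$M$. We then show that in this part the Jacobian of $n$ suitable distance functions
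cannot average to zero.

\subsection{Laplacian Comparison}

The next lemma is the argument of \cite{PW1}, carried out for a family of models.

\begin{lem}\label{lem-ode}
Let $J_0(t)=(a+bt)^{n-1}$, where $a,b\ge0$ are not both zero, and let $m_0=J_0'/J_0$.
Let $J>0$ be smooth on $(0,c)$, and suppose that $m=J'/J$ satisfies
$m'+m^2/(n-1)\le\rho$ with $\rho\ge0$. Assume that $J/J_0\to1$ and
$\psi:=(m-m_0)_+\to0$ as $t\to0$. Put $E(t)=\int_0^t\rho^pJ$. Then for $0\le s<t<c$,
\be\label{eq-psi}
\int_0^t\psi^{2p}J\le CE(t),
\ee
\be\label{eq-J}
J(t)^{\frac1{2p}}\le\Big(\frac{J(s)}{J_0(s)}J_0(t)\Big)^{\frac1{2p}}
+C\big(t^{2p-1}E(t)\big)^{\frac1{2p}},
\ee
where $J(s)/J_0(s)$ means $1$ when $s=0$.
\end{lem}

\begin{proof}
Since $m_0'+m_0^2/(n-1)=0$, we have $\psi'+(\psi^2+2m_0\psi)/(n-1)\le\rho$ almost
everywhere. Using $m\le m_0+\psi$,
\[
(\psi^{2p-1}J)'\le\Big[(2p-1)\rho\psi^{2p-2}-\frac{2p-n}{n-1}\psi^{2p}
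-\frac{4p-n-1}{n-1}m_0\psi^{2p-1}\Big]J.
\]
The last term is nonpositive. Integration gives
$\int_0^t\psi^{2p}J\le C\int_0^t\rho\psi^{2p-2}J$, and H\"older's inequality gives
\eqref{eq-psi}.

Next, $y=(J/J_0)^{1/2p}$ satisfies $y'\le\psi y/2p$. Integrate from $s$ to $t$,
multiply by $J_0(t)^{1/2p}$, and use $J_0(t)/J_0(\sigma)\le(t/\sigma)^{n-1}$. By
H\"older's inequality the error term is at most
\[
\Big(\int_0^t\psi^{2p}J\Big)^{\frac1{2p}}
\Big(\int_0^t(t/\sigma)^{\frac{n-1}{2p-1}}d\sigma\Big)^{\frac{2p-1}{2p}}.
\]
The second integral equals $Ct$ because $2p>n$. This proves \eqref{eq-J}.
\end{proof}

By the Bochner formula, the lemma applies before the cut time to the volume element $J$
along a geodesic issuing from an interior point, with $J_0=t^{n-1}$. It also applies
along a geodesic normal to $\partial M$, with $J_0=(1+tH_+/(n-1))^{n-1}$. Raising
\eqref{eq-J} to the power $2p$ gives
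\be\label{eq-J2}
J(t)\le2\frac{J(s)}{J_0(s)}J_0(t)+Ct^{2p-1}E(t).
\ee

\subsection{Volume Estimates}

\begin{proof}[Proof of Theorem \ref{thm-volume}]
Assume $\partial M\ne\emptyset$ and let $c(x)$ be the cut time of the normal geodesic
from $x\in\partial M$. The normal exponential map is a diffeomorphism from
$\{0<t<c(x)\}$ onto a set of full measure in $M$ (see \cite{Sakurai}). Take the
$L^{2p}$ norm of \eqref{eq-J}, with $s=0$, over $\{0<t<\min(c(x),\delta)\}$. Since
$\int_{\partial M}E(c(x))\,dx=\int_M\rho^p$, Minkowski's inequality gives the result.
\end{proof}

We write $d_x=d(x,\cdot)$. A set is star-shaped about $x$ if it contains every
minimizing geodesic from $x$ to any of its points.

\begin{lem}\label{lem-balls}
Let $0<s\le R<r(x)$, $B=B(x,R)$ and $e=\int_B\rho^p$.
\begin{enumerate}
\item[(a)] $\vol(B)^{1/2p}\le(\omega_nR^n)^{1/2p}+CRe^{1/2p}$.
\item[(b)] If $S\subset B$ is Borel and star-shaped about $x$, then
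\[
\vol(S)\le3(R/s)^n\vol B(x,s)+CR^{2p}\int_S\rho^p.
\]
\item[(c)] If $\beta:T_xM\to[0,1]$ is Borel, then
\[
\int_B\beta(\exp_x^{-1}y)\,dy\le2\int_{|\xi|<R}\beta(\xi)\,d\xi+CR^{2p}e.
\]
\item[(d)] There is $\zeta\ge0$ with $\int_B\zeta\le C(R^{n-1}+R^{2p-1}e)$ such that
$-\int\inner{\nabla d_x,\nabla\varphi}\le\int\zeta\varphi$ for all Lipschitz
$\varphi\ge0$ with compact support in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Use polar coordinates about $x$, up to the cut locus. Part (a) is proved like Theorem
\ref{thm-volume}, and (c) follows by integrating \eqref{eq-J2} with $s=0$.

For (b), apply \eqref{eq-J2} with $\sigma\in(0,s)$ in place of $s$ and average with
weight $\sigma^{n-1}$. For $t\ge s$ this gives
$J(t)\le2nt^{n-1}s^{-n}\int_0^sJ+Ct^{2p-1}E(t)$. Integrate over the part of each ray
that lies in $S\setminus B(x,s)$, and add $\vol B(x,s)$.

For (d), integration by parts along a ray gives $-\int\varphi'J\le\int\varphi mJ$,
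because the boundary term at the cut time has a favorable sign. So we take
$\zeta=(n-1)/d_x+\psi$. The first summand is estimated by \eqref{eq-J2}. The second is
estimated by $\psi\le R^{-1}+R^{2p-1}\psi^{2p}$, part (a) and \eqref{eq-psi}.
\end{proof}

From now on $C_1$ denotes constants that depend only on $n,p,A,\Lambda,D$. Theorem
\ref{thm-volume}, or Lemma \ref{lem-balls}(a) if $\partial M=\emptyset$, shows that
every $M\in\cM$ satisfies
\be\label{eq-vol}
\vol(M)\le C_1,\qquad \vol(M\setminus M^\delta)\le C_1\delta\quad\text{for }\delta\le2.
\ee

\begin{defn}
For $0<\lambda\le1$, the $\lambda$-thick part of $M$ is
\[
G_\lambda(M)=\{x\in M^\lambda:\ \vol B(x,s)\ge\lambda s^n\text{ for all }0<s\le\lambda\}.
\]
It grows as $\lambda$ decreases.
\end{defn}

\begin{lem}\label{lem-thick}
Let $M\in\cM$.
\begin{enumerate}
\item[(a)] For each $\theta>0$ there is $R_0=R_0(\theta,n,p,\Lambda)\in(0,1)$ with the
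following property. If $R\le R_0$, $r(x)>3R$ and $\vol B(x,R)\ge\theta R^n$, then
$B(x,R)\subset G_\lambda(M)$ for $\lambda=\min\{R,2^{-n}\theta/6\}$.
\item[(b)] If $0<\lambda\le s\le1$ and $v>0$, then
\[
\vol\big(\{x:\vol B(x,s)\ge v\}\setminus G_\lambda(M)\big)\le C_1(s+\lambda/v).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $y\in B(x,R)$ and $s\le R$. Since $B(x,R)\subset B(y,2R)$, Lemma
\ref{lem-balls}(b) gives $\theta R^n\le3(2R/s)^n\vol B(y,s)+CR^{2p}\Lambda$. Choose
$R_0$ so that the last term is at most $\theta R^n/2$.

(b) By \eqref{eq-vol} it is enough to estimate the part $Y$ of this set that lies in
$M^{2s}$. Let $x_1,\dots,x_N$ be a maximal $2s$-separated subset of $Y$. The balls
$B(x_i,s)$ are disjoint, so $N\le C_1/v$. Let $S_i$ consist of the points of
$B(x_i,2s)$ whose nearest center is $x_i$, with ties broken in favor of the smallest
index. The $S_i$ are disjoint, they cover $Y$, and $S_i$ is star-shaped about $x_i$.
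As $x_i\notin G_\lambda(M)$, there is $s_i\le\lambda$ with
$\vol B(x_i,s_i)<\lambda s_i^n$. Applying Lemma \ref{lem-balls}(b) to each $S_i$ and
summing, we get $\vol(Y)\le3N(2s)^n\lambda+Cs^{2p}\Lambda$.
\end{proof}

\subsection{Jacobians of Distance Functions}

Colding \cite{Colding} controls distance functions by combining harmonic
approximation, the Bochner formula and the geodesic flow. We follow the same outline,
but under \eqref{eq-class} we have no gradient estimate for harmonic functions at our
disposal. Instead we regularize with a $q$-Laplacian for $q$ near $1$. Its flux is then
integrable to a power high enough to be paired with $\rho\in L^p$. The $W^{1,2}$
estimate for the flux is modeled on the Euclidean one (see \cite{CM}), and the
truncation argument is that of Boccardo-Murat \cite{BM}.

\begin{lem}\label{lem-field}
Suppose $r(x)>10$ and $\int_{B(x,10)}\rho^p\le1$. For each $y\in B(x,1)$ and
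$\eta\in(0,1)$ there is a $C^1$ vector field $Y$ on $B(x,3)$ with
\[
|Y|\le2,\qquad \int_{B(x,3)}|Y-\nabla d_y|\le C\eta^{1/2},\qquad
\int_{B(x,3)}|\nabla Y|^2\le C\eta^{-3}.
\]
\end{lem}

\begin{proof}
Let $\Omega=B(x,5)$. By Lemma \ref{lem-balls}(a), $\vol(\Omega)\le C$. Put
\[
q=\frac{2p}{p+1}\in(1,2),\qquad F(\xi)=\frac1q(1+|\xi|^2)^{q/2},\qquad \tau=\eta^3.
\]
Let $u\in W^{1,q}(\Omega)\cap L^2(\Omega)$ minimize the convex functional
\[
\int_\Omega F(\nabla u)+\frac{(u-d_y)^2}{2\tau}.
\]
Truncation shows that $0\le u\le6$. With $w=u-d_y$ and $X=F'(\nabla u)$, the
Euler-Lagrange equation is $\dv X=w/\tau$. Bounded weak solutions of this equation are
locally $C^{1,\alpha}$ \cite{Tolksdorf}. The equation is then locally uniformly
elliptic with Lipschitz right hand side, so $u$ is $C^2$ by Schauder theory.

Comparison with $d_y$ shows that the minimum is at most $C$. Since
$|X|\le(1+|\nabla u|^2)^{(q-1)/2}$ and $q/(q-1)=2p/(p-1)$, we obtain
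\be\label{eq-energy}
\int_\Omega w^2\le C\tau,\qquad \int_\Omega|X|^{\frac{2p}{p-1}}\le C,\qquad
\int_\Omega(1+\rho)|X|^2\le C,
\ee
the last by H\"older's inequality. Let $\chi=\min\{1,(4-d_x)_+\}$.

We first bound $\nabla X$. We have $\nabla X=F''(\nabla u)\hess u$. The eigenvalues
$\sigma_i$ of $F''$ lie in $(0,1]$ and satisfy $\sigma_k\ge(q-1)\sigma_i$. In an
eigenbasis,
\[
\tr(\nabla X\circ\nabla X)=\sum\sigma_i\sigma_ku_{ik}^2
\ge(q-1)\sum\sigma_i^2u_{ik}^2=(q-1)|\nabla X|^2.
\]
Smooth vector fields satisfy
\[
\dv\big(\nabla_XX-(\dv X)X\big)=\tr(\nabla X\circ\nabla X)-(\dv X)^2+\ric(X,X).
\]
The integral of this identity against $\chi^2$ remains valid for $C^1$ fields by
approximation. Hence
\[
(q-1)\int\chi^2|\nabla X|^2\le\int\chi^2\big((\dv X)^2+\rho|X|^2\big)
+2\int\chi|X|\big(|\nabla X|+|\dv X|\big).
\]
By Young's inequality and \eqref{eq-energy}, $\int\chi^2|\nabla X|^2\le C/\tau$.

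Now we compare $X$ with $X_0=F'(\nabla d_y)=2^{q/2-1}\nabla d_y$. Let $w_\eta$ be the
truncation of $w$ to $[-\eta,\eta]$. Since $w_\eta\dv X\ge0$,
\[
\int\chi\inner{X,\nabla w_\eta}\le-\int w_\eta\inner{X,\nabla\chi}\le C\eta.
\]
Lemma \ref{lem-balls}(d) on $B(y,6)$, with $\varphi=\chi(\eta\pm w_\eta)$, gives
$|\int\chi\inner{X_0,\nabla w_\eta}|\le C\eta$. Because $0<F''\le I$, we have
$\inner{X-X_0,\nabla w}\ge|X-X_0|^2$ almost everywhere. Therefore
\[
\int_{\{|w|<\eta\}}\chi|X-X_0|^2\le C\eta.
\]
By \eqref{eq-energy}, $\vol\{|w|\ge\eta\}\le C\tau/\eta^2=C\eta$. The Cauchy-Schwarz
inequality on these two sets gives $\int\chi|X-X_0|\le C\eta^{1/2}$.

Finally let $Y$ be the image of $2^{1-q/2}X$ under
$\xi\mapsto\sqrt2\,\xi/\sqrt{1+|\xi|^2}$. This map is smooth, $\sqrt2$-Lipschitz and
bounded by $\sqrt2$. It fixes unit vectors and commutes with parallel transport. So
$Y$ has the required properties.
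\end{proof}

\begin{lem}\label{lem-jac}
For each $\theta>0$ there are $\varepsilon,c,L>0$, depending only on $n,p,\theta$,
with the following property. Suppose that $M$ is oriented, $r(x)>10$,
$\int_{B(x,10)}\rho^p\le\varepsilon$, and $\vol B(z,s)\ge\theta s^n$ for all
$z\in B(x,3)$ and $s\le1$. Then there are $1$-Lipschitz functions
$\pi_1,\dots,\pi_n$ and an $L$-Lipschitz function $f:M\to[-1,1]$, vanishing outside
$B(x,2)$, such that
\[
\int_Mf\,d\pi_1\wedge\dots\wedge d\pi_n\ge c.
\]
\end{lem}

\begin{proof}
We take $\varepsilon\le1$ and write $B=B(x,1)$. Fix $z\in B$. For almost every
$y\in B$, the gradient $\nabla d_y(z)$ exists and is the unit vector opposite to
$\exp_z^{-1}y$. Let $P\subset T_zM$ be a hyperplane. By Lemma \ref{lem-balls}(c) on
$B(z,2)$, the points $y\in B$ for which $\nabla d_y(z)$ lies within distance $a$ of
$P$ have volume at most $C(a+\varepsilon)$. Choose $a$ and $\varepsilon$ so that this
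is at most $\theta/2$. Selecting $y_1,\dots,y_n$ one at a time, we see that
\[
h(z):=\det(\nabla d_{y_1},\dots,\nabla d_{y_n})(z)
\]
satisfies $|h(z)|\ge a^n$ for a set of $(y_1,\dots,y_n)\in B^n$ of measure at least
$(\theta/2)^n$. Since $\theta\le\vol(B)\le C$, Fubini's theorem yields one tuple with
$\int_Bh^2\ge c_0$, where $c_0=c_0(n,p,\theta)>0$. Fix this tuple and put
$\pi_i=d_{y_i}$.

Let $Y_i$ be the fields of Lemma \ref{lem-field} for the points $y_i$, and let
$\tilde h=\det(Y_1,\dots,Y_n)$. Then
\[
|\tilde h|\le2^n,\qquad\int_{B(x,3)}|\tilde h-h|\le C\eta^{1/2},\qquad
\int_{B(x,3)}|\nabla\tilde h|\le C\eta^{-3/2}.
\]
For $s\le1/2$ and $z\in B(x,5/2)$ define
\[
f_0(z)=\frac{\int\kappa(z,y)\tilde h(y)\,dy}{\int\kappa(z,y)\,dy},\qquad
\kappa(z,y)=\big(1-d(z,y)/s\big)_+.
\]
The denominator is at least $\theta(s/2)^n/2$, and $\vol B(z,s)\le Cs^n$. Hence
$|f_0|\le2^n$, and $f_0$ is locally Lipschitz with $|\nabla f_0|\le C/(\theta s)$.
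Lemma \ref{lem-balls}(c) gives
\[
|f_0(z)-\tilde h(z)|\le\frac{C}{\theta s^n}
\Big(\int_{|\xi|<s}|\tilde h(\exp_z\xi)-\tilde h(z)|\,d\xi+s^{2p}\Big).
\]
The integrand is at most $s\int_0^1|\nabla\tilde h|(\exp_zt\xi)\,dt$. The geodesic flow
preserves $|\xi|$ and the measure $d\xi\,dz$. So integration over $z\in B(x,2)$ gives
\[
\int_{B(x,2)}|f_0-h|\le C\eta^{1/2}+C\theta^{-1}\big(s\eta^{-3/2}+s^{2p-n}\big).
\]
Choose $\eta$ and then $s$ so that the right hand side is at most $c_0/2$. Let
$f=2^{-n}\min\{1,(2-d_x)_+\}f_0$. As $|h|\le1$,
\[
2^n\int_Mfh\ge\int_Bh^2-\int_{B(x,2)}|f_0-h|\ge c_0/2.\qedhere
\]
\end{proof}

\begin{cor}\label{cor-jac}
For each $\lambda\in(0,1]$ there are $s_0,c,L>0$, depending only on
$n,p,\Lambda,\lambda$, with the following property. If $M\in\cM$,
$x\in G_\lambda(M)$ and $s\le s_0$, then there are $1$-Lipschitz functions $\pi_i$ and
an $(L/s)$-Lipschitz function $f:M\to[-1,1]$, vanishing outside $B(x,2s)$, with
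$\int_Mf\,d\pi_1\wedge\dots\wedge d\pi_n\ge cs^n$.
\end{cor}

\begin{proof}
Let $R=\min\{\lambda/3,R_0(\lambda)\}$. By Lemma \ref{lem-thick}(a),
$B(x,R)\subset G_{\lambda'}(M)$ for some $\lambda'=\lambda'(n,p,\Lambda,\lambda)$.
Dividing distances by $s$ multiplies $\int\rho^p$ by $s^{2p-n}$. So for small $s$,
Lemma \ref{lem-jac} applies to the rescaled manifold with $\theta=\lambda'$.
\end{proof}

\section{Convergence Theorems}\label{sec-conv}

We begin by listing the facts about currents that we use. We then prove Theorems
\ref{thm-compact} and \ref{thm-main} and Corollary \ref{cor-VF}. The examples and the
proof of Theorem \ref{thm-GH} come last.

\subsection{Intrinsic Flat Convergence}

An $n$-dimensional integral current $T$ on a complete metric space $Z$, in the sense of
Ambrosio-Kirchheim \cite{AK}, acts on tuples $(f,\pi)=(f,\pi_1,\dots,\pi_n)$ with $f$
bounded Borel and $\pi_i$ Lipschitz. Its mass measure $\|T\|$ is finite and tight, and
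$|T(f,\pi)|\le\prod\Lip(\pi_i)\int|f|\,d\|T\|$. The set
\[
\set(T)=\Big\{z:\liminf_{s\to0}s^{-n}\|T\|(B(z,s))>0\Big\}
\]
carries $\|T\|$, and its $\|T\|$-null subsets are $\Hn$-null \cite[Theorem 4.6]{AK}.
The flat distance $d_F(T,T')$ is the infimum of the sum of the masses of $P$ and $Q$
over decompositions $T-T'=P+\partial Q$ into integral currents. Thus, if the $\pi_i$
are $1$-Lipschitz,
\be\label{eq-flat}
|T(f,\pi)-T'(f,\pi)|\le(\sup|f|+\Lip f)\,d_F(T,T').
\ee
If $d_F(T_j,T)\to0$, then $\|T\|(U)\le\liminf\|T_j\|(U)$ for every open set $U$.

An integral current space is a triple $(W,d,T)$, where $T$ is an integral current on
the completion of $W$ and $W=\set(T)$. The SWIF distance is the infimum of $d_F$ over
isometric embeddings into common complete spaces. A SWIF convergent sequence and its
limit embed isometrically in a single complete separable space in which
$d_F(T_j,T)\to0$ \cite[Theorems 4.2 and 4.3]{SW2}.

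\begin{thm}[Wenger, Theorem 1.2 in \cite{Wenger}]\label{thm-Wenger}
Compact oriented Riemannian $n$-manifolds with uniformly bounded volume, boundary area
and diameter subconverge in the SWIF sense to an integral current space.
\end{thm}

The next statement combines \cite[Theorems 4.5 and 4.6]{AK} with
\cite[Lemma 4 and Theorem 9]{Kirchheim}.

\begin{thm}[Ambrosio-Kirchheim, Kirchheim]\label{thm-charts}
Let $(W,d,T)$ be an integral current space and let $\varepsilon>0$. There are compact
sets $K_i\subset\R^n$, norms $\|\cdot\|_i$, nonzero integers $\nu_i$ and
$(1+\varepsilon)$-bi-Lipschitz embeddings $\phi_i:(K_i,\|\cdot\|_i)\to W$, whose images
are disjoint and cover $\Hn$-almost all of $W$, such that
\[
T(f,\pi)=\sum_i\nu_i\int_{K_i}(f\circ\phi_i)\det D(\pi\circ\phi_i)\,d\Ln.
\]
Moreover, if $E\subset W$ is Borel and $\Hn(E)<\infty$, then
$\Hn(E\cap B(z,s))/\omega_ns^n\to1$ as $s\to0$ for $\Hn$-almost every $z\in E$.
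\end{thm}

Multiplicity one means that $|\nu_i|=1$ whenever $\Ln(K_i)>0$. On a normed space
$\R^n$ with unit ball $\mathcal B$ we have $\Hn=(\omega_n/\Ln(\mathcal B))\Ln$.

\begin{thm}[John, see \cite{Ball}]\label{thm-John}
Suppose that the Euclidean unit ball is the ellipsoid of largest volume inside the
unit ball of a norm $\|\cdot\|$ on $\R^n$. Then there are finitely many Euclidean unit
vectors $e_k$ and numbers $c_k>0$ such that $|\inner{e_k,\xi}|\le\|\xi\|$ for all $\xi$
and $\sum c_k\,e_k\otimes e_k=I$. In particular $\sum c_k=n$.
\end{thm}

\subsection{SWIF Compactness and Structure Theorems}

\begin{proof}[Proof of Theorem \ref{thm-compact}]
By \eqref{eq-class} and \eqref{eq-vol}, Theorem \ref{thm-Wenger} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We regard $M_j$ and $W$ as subsets of a complete separable space $Z$ in which
$d_F(T_j,T)\to0$. Let $\mu_j=\|T_j\|$ be the volume measure of $M_j$. Balls in $Z$ are
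denoted by $B_Z$. By lower semicontinuity of mass, each point of $\overline W$ is a
limit of points of $M_j$.

\smallskip
\emph{Step 1: thick points accumulate only in $W$.}
Fix $\lambda$. Let $x\in G_\lambda(M_j)$, $s\le s_0$, and take $(f,\pi)$ from Corollary
\ref{cor-jac}. Extend these functions to $Z$ with the same Lipschitz constants and with
$|f|\le1$. Multiply $f$ by a $(1/s)$-Lipschitz cutoff that equals $1$ on $B_Z(x,2s)$ and
vanishes outside $B_Z(x,3s)$. This does not change $f$ on $M_j$. By \eqref{eq-flat},
\be\label{eq-lower}
\|T\|(B_Z(x,3s))\ge cs^n-\Big(1+\frac{L+1}{s}\Big)d_F(T_j,T).
\ee
Since $\|T\|$ is finite and each $M_j$ is compact, $\bigcup_jG_\lambda(M_j)$ contains no
infinite $6s$-separated set. So its closure is compact. If $z$ is a limit of points
of $G_\lambda(M_j)$ along a subsequence $j\to\infty$, then \eqref{eq-lower} gives
$\|T\|(B_Z(z,4s))\ge cs^n$ for all $s\le s_0$. Thus $z\in W$.

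\smallskip
\emph{Step 2: the set $W^\circ$ and the limit measure.}
Pass to a subsequence along which the $1$-Lipschitz functions
$\min\{1,d(\cdot,\partial M_j)\}$ converge pointwise on $Z$ to a function $\hat r$.
Define $W^\circ=W\cap\{\hat r>0\}$. If $K\subset\{\hat r=0\}$ is compact and
$\delta<1/2$, then for large $j$ the $\delta$-neighborhood of $K$ misses
$M_j^{2\delta}$. By \eqref{eq-vol} and lower semicontinuity,
$\|T\|(K)\le C_1\delta$. Hence $W\setminus W^\circ$ is null for $\|T\|$ and for $\Hn$.

By Step 1 we may also assume that, for every integer $k\ge1$, the restrictions of
$\mu_j$ to $G_{1/k}(M_j)$ converge weakly to a measure $\mu^k$ supported in $W^\circ$.
These measures increase to a finite measure $\mu$ concentrated on $W^\circ$, and
\be\label{eq-total}
\mu(Z)=\lim_{k\to\infty}\lim_{j\to\infty}\vol G_{1/k}(M_j).
\ee

Let $z\in W^\circ$ and $x_j\to z$ with $x_j\in M_j$. There is $\theta>0$ with
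$\|T\|(B_Z(z,R/2))>\theta R^n$ for all small $R$. Fix such an $R$ with
$R\le R_0(\theta)$ and $3R<\hat r(z)$, and put $U_z=B_Z(z,R/2)$. For large $j$ we have
$r(x_j)>3R$, $M_j\cap U_z\subset B(x_j,R)$ and $\vol B(x_j,R)\ge\theta R^n$. By Lemma
\ref{lem-thick}(a) there is $\lambda$ such that
\be\label{eq-inside}
M_j\cap U_z\subset G_\lambda(M_j)\quad\text{for all large }j.
\ee
It follows that
\be\label{eq-weak}
\int f\,d\mu_j\to\int f\,d\mu\quad\text{for bounded continuous $f$ vanishing outside }U_z.
\ee
In particular $\|T\|\le\mu$ on each $U_z$, and so on $Z$.

By \eqref{eq-inside} and Step 1, $\overline W\cap U_z\subset W^\circ$. So $W^\circ$ is
open in $\overline W$. Let $s<R/2$. For the same reason, every sequence of points in
the closed balls $\bar B(x_j,s)$ subconverges to a point of $W\cap\bar B_Z(z,s)$.
Conversely, each point of this compact set is a limit of points of $M_j$, and these can
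be moved along geodesics into $\bar B(x_j,s)$. This proves (3), once we know that
$\mu=\Hn|_W$.

\smallskip
\emph{Step 3: $\mu\le\Hn|_W$.}
For $z\in W^\circ$ and $s<\hat r(z)$, Lemma \ref{lem-balls}(a) gives
\[
\mu(B_Z(z,s))^{\frac1{2p}}\le\liminf_j\mu_j(B_Z(z,s))^{\frac1{2p}}
\le(\omega_ns^n)^{\frac1{2p}}+Cs\Lambda^{\frac1{2p}}.
\]
As $2p>n$,
\be\label{eq-density}
\limsup_{s\to0}\frac{\mu(B_Z(z,s))}{\omega_ns^n}\le1\quad\text{for all }z\in W^\circ.
\ee
By the definition of Hausdorff measure, $\mu$ then vanishes on $\Hn$-null sets, so it
has a density with respect to $\Hn|_W$. Suppose this density were at least $a>1$ on a
set $E\subset W^\circ$ with $0<\Hn(E)<\infty$. The last assertion of Theorem
\ref{thm-charts} would then contradict \eqref{eq-density}.

\smallskip
\emph{Step 4: multiplicity one and $\mu=\Hn|_W=\|T\|$.}
We use John's theorem in the way Ivanov \cite{Ivanov} does to prove lower
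semicontinuity of the inscribed Riemannian volume. Fix $\varepsilon$ with
$(1+\varepsilon)^{2n}<2$ and take the charts of Theorem \ref{thm-charts}. After
subdividing them and discarding null sets, we may assume that each has a domain of
positive measure and an image contained in some $U_z$.

Consider one chart $\phi:(K,\|\cdot\|)\to U_z$, with multiplicity $\nu$, and let
$E=\phi(K)$. After a linear change of coordinates, the unit ball $\mathcal B$ of
$\|\cdot\|$ is in the position of Theorem \ref{thm-John}. The functions
$\inner{e_k,\phi^{-1}}$ are $(1+\varepsilon)$-Lipschitz on $E$. Extend them to
$(1+\varepsilon)$-Lipschitz functions $\ell_k$ on $Z$ and put
\[
\pi=\sum c_k\ell_ke_k:Z\to\R^n.
\]
Then $\pi\circ\phi$ is the identity on $K$. The identity
$\sum c_k\,e_k\otimes e_k=I$ implies $|\sum c_ka_ke_k|^2\le\sum c_ka_k^2$ for all real
numbers $a_k$. So almost everywhere on $M_j$ the Hilbert-Schmidt norm of $d\pi$
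satisfies
\[
|d\pi|^2\le\sum c_k|\nabla\ell_k|^2\le n(1+\varepsilon)^2.
\]
By the arithmetic-geometric mean inequality, $|\det d\pi|\le(1+\varepsilon)^n$. With
\eqref{eq-weak} we obtain $|T(f,\pi)|\le(1+\varepsilon)^n\int|f|\,d\mu$ for all bounded
Lipschitz $f$ vanishing outside $U_z$. Letting $f$ decrease to the indicator function
of $E$ gives $|\nu|\Ln(K)\le(1+\varepsilon)^n\mu(E)$. On the other hand,
$\Hn(E)\le(1+\varepsilon)^n\omega_n\Ln(K)/\Ln(\mathcal B)$. Together with Step 3,
\be\label{eq-squeeze}
|\nu|\,\frac{\Ln(\mathcal B)}{\omega_n}\,\Hn(E)\le(1+\varepsilon)^{2n}\mu(E)
\le(1+\varepsilon)^{2n}\Hn(E).
\ee
Since $\Ln(\mathcal B)\ge\omega_n$, we conclude that $|\nu|=1$. Summing
\eqref{eq-squeeze} over the charts and letting $\varepsilon\to0$ gives
$\Hn(W)\le\mu(Z)$. Hence $\mu=\Hn|_W$.

Also by \eqref{eq-squeeze}, $\Ln(\mathcal B)\le(1+\varepsilon)^{2n}\omega_n$. As
$\mathcal B$ is convex and contains the Euclidean unit ball, $\phi$ is
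$(1+\varepsilon')$-bi-Lipschitz for the Euclidean norm, where
$\varepsilon'=\varepsilon'(n,\varepsilon)\to0$ as $\varepsilon\to0$. Evaluating $T$ on
the indicator function of $E$ and Lipschitz extensions of the coordinates of
$\phi^{-1}$, we find
\[
\|T\|(E)\ge(1+\varepsilon')^{-n}\Ln(K)\ge(1+\varepsilon')^{-2n}\Hn(E).
\]
Thus $\|T\|(Z)\ge\Hn(W)$. Since $\|T\|\le\mu$, we get $\|T\|=\Hn|_W$. This proves (1)
and (3).

\smallskip
\emph{Step 5: the mass formula.}
We return to the original sequence. By \eqref{eq-total}, every subsequence has a
further subsequence along which
\be\label{eq-thicklimit}
\lim_{k\to\infty}\lim_{j\to\infty}\vol G_{1/k}(M_j)=\Hn(W).
\ee
Fix $s$ and $v$, and start from a subsequence that realizes $\limsup_jV_j(s,v)$. By
Lemma \ref{lem-thick}(b), $V_j(s,v)\le\vol G_{1/k}(M_j)+C_1(s+1/(kv))$ for $k\ge1/s$.
So \eqref{eq-thicklimit} gives the last inequality in \eqref{eq-mass}.

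If the first inequality failed, there would be $\eta>0$ and $j_i\to\infty$ with
$V_{j_i}(s,1/i)\le\Hn(W)-\eta$. For $\lambda\le s$ we have
$\vol G_\lambda(M_j)\le V_j(s,\lambda^{n+1})$. Hence
$\limsup_i\vol G_\lambda(M_{j_i})\le\Hn(W)-\eta$ for all such $\lambda$, which
contradicts \eqref{eq-thicklimit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-VF}]
The volume in \eqref{eq-nocollapse} equals $\vol(M_j)-V_j(s,v)$, and it is
nonincreasing in $s$. So the equivalence follows from \eqref{eq-mass}. If $M_j$
converges in the GH sense, each $M_j$ is covered by $N(s)$ balls of radius $s/2$, with
$N(s)$ independent of $j$. Any of these balls that contains a point $x$ with
$\vol B(x,s)<v$ has volume less than $v$. So the volume in \eqref{eq-nocollapse} is at
most $N(s)v$. Finally, by Theorem \ref{thm-main}(1), $T=0$ if and only if $\Hn(W)=0$.
\end{proof}

\subsection{Examples}\label{ssec-examples}

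We use two constructions. The first is an explicit case of the mean convex handle
attachment of Lawson-Michelsohn \cite{LM}.

\begin{lem}\label{lem-tubes}
Let $n\ge3$ and let $N$ be a compact oriented flat manifold, possibly disconnected.
Choose finitely many disjoint pairs of boundary points, near each of which $N$ is
isometric to part of a round Euclidean ball, and choose a positive length for each
pair. For small $\varepsilon$ one can join the pairs by solid tubes of radius
$\varepsilon$ and of these lengths, so that the result is flat and oriented and has
$H<0$ on the new part of the boundary. As $\varepsilon\to0$, the volume and boundary
area tend to those of $N$, and the manifolds converge in the GH sense to $N$ with
segments attached, provided that this space is connected.
\end{lem}

\begin{proof}
A solid of revolution $\{(y,t)\in\R^{n-1}\times\R:|y|\le f(t)\}$ has $H<0$ exactly when
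\be\label{eq-profile}
ff''<(n-2)(1+f'^2).
\ee
After scaling, the ball has profile $\sqrt{2t-t^2}$ and the chosen point is at $t=0$.
The parabola $f=\varepsilon+t^2/4\varepsilon$ satisfies $ff''=(1+f'^2)/2$, and hence
\eqref{eq-profile}. It lies below the profile of the ball at $t=2\varepsilon$ and
overtakes it transversally at some $t_\varepsilon=O(\varepsilon^{2/3})$. Use the
constant $\varepsilon$ for $t\le0$, the parabola on $[0,t_\varepsilon]$, and the ball
for $t\ge t_\varepsilon$.

At $t=0$ this profile is $C^1$, and smoothing preserves \eqref{eq-profile}. Near
$t_\varepsilon$ it is the minimum of two strict solutions, and we replace it by a
regularized minimum. This adds a nonpositive term to $f''$, which dominates wherever
the slope is not close to one of the two original slopes. So \eqref{eq-profile} again
persists. We have replaced a cap of diameter $O(\varepsilon^{1/3})$ by a neck of
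comparable size that ends in a cylinder. Glue the cylinders of each pair by an isometry
compatible with the orientations. Each tube has area $O(\varepsilon^{n-2})$ and volume
$O(\varepsilon^{n-1})$, and the convergence statements follow.
\end{proof}

The second construction makes the boundary minimal. Deformations of the second
fundamental form of this kind are known from \cite{Perelman, BH, Frerichs}. We need a
version that allows $\ric$ to vanish and barely changes distances.

\begin{lem}\label{lem-minimal}
If $(M,g)$ has $\ric\ge0$ and $H<0$, then there are smooth functions $u_\delta\to0$
uniformly such that $e^{2u_\delta}g$ has $\ric\ge0$ and $H\equiv0$.
\end{lem}

\begin{proof}
Extend $h=-H/(n-1)>0$ to a collar so that it is constant along normal geodesics. Let
$\Phi(t)=\int_0^te^{1-1/\sigma}d\sigma$ for $t>0$ and $\Phi(t)=0$ for $t\le0$. On
$[0,1]$ we have $0\le\Phi\le\Phi'\le1$ and $\Phi'\le\Phi''$, and $\Phi'(1)=1$. Put
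$u=u_\delta=-\delta h\,\Phi(1-r/\delta)$. The new mean curvature is
$e^{-u}(H+(n-1)\partial_ru)=0$. The new Ricci tensor is
\[
\ric-(n-2)(\hess u-du\otimes du)-(\Delta u+(n-2)|du|^2)g.
\]
Here $\hess u=-\delta^{-1}h\Phi''dr^2+O(\Phi')$ and $|du|^2=O(\Phi')$, with constants
independent of $\delta$. So the new Ricci tensor is at least
$\ric+(\delta^{-1}h\Phi''-O(\Phi'))g$, which is nonnegative for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-GH}]
The space $X$ is a GH limit of finite connected metric graphs
\cite[Proposition 7.5.5]{BBI}. Fix such a graph. Take a Euclidean ball of radius
$\sigma$ for each vertex, and use Lemma \ref{lem-tubes} to add for each edge a tube of
the same length. If $\sigma$ and then $\varepsilon$ are small, the result is a flat
manifold with $H<0$ that is as close to the graph as we wish and has arbitrarily small
volume and boundary area. Now apply Lemma \ref{lem-minimal}.

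For $X'$, choose the graph to have a vertex near the attaching point. At that vertex
use the unit ball, and attach its tubes close to one boundary point. For the last
assertion, do this with the graph formed by $j$ edges of length one meeting at that
vertex. The manifold is diffeomorphic to a ball, has diameter at most $5$, and contains
$j$ points at mutual distance at least $1$. So no subsequence converges in the GH sense.
\end{proof}

The next example shows that the formula \eqref{eq-mass} cannot be replaced by
convergence of the total volume, even under the hypotheses of \cite{Per1}.

\begin{ex}\label{ex-loss}
Let $n\ge3$ and let $P_j=(\R^{n-1}/j^{-1}\mathbb Z^{n-1})\times[0,1]$. Perturb one face
so that it contains a small cap of a very large round ball. We can do this keeping
$H\le1$ and changing volume and area by a factor that tends to $1$. Using Lemma
\ref{lem-tubes}, join $j^{n-1}$ copies of $P_j$ to a unit ball by tubes of length one,
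so thin that their total volume and area tend to zero. The manifolds $M_j$ are flat,
with $H\le1$ and bounded diameter and area, and $\vol(M_j)\to\omega_n+1$. For $s<1/4$,
the $s$-balls centered in the copies of $P_j$ have volume tending to zero uniformly.
Hence $V_j(s,v)\to\omega_n$ for small $v$. By \eqref{eq-mass}, every subsequential SWIF
limit has mass $\omega_n$.
\end{ex}

The last two examples show that the exponents in \eqref{eq-class} are optimal.

\begin{ex}\label{ex-H}
Let $n\ge2$ and $0<a<n-1$. From each of $j$ copies of $\R^n$ remove the interior of a
smooth convex body whose boundary contains two flat discs. Join consecutive copies by
solid cylinders glued along these discs, and round the corners. This gives an oriented
flat manifold with compact boundary and $j$ Euclidean ends. Scale it by a small factor
$\sigma$ and close up each end as a unit flat torus. The boundary area and
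$\int|H|^a$ scale like $\sigma^{n-1}$ and $\sigma^{n-1-a}$. So for a suitable
$\sigma=\sigma_j$ we obtain flat manifolds $M_j$ of bounded diameter for which both
quantities tend to zero.

No subsequence converges in the SWIF sense. Indeed, $M_j$ contains $j$ Euclidean balls
of radius $1/8$ whose centers are at mutual distance at least $1/4$. Suppose that
$d_F(T_j,T)$ is small in some common space. Apply \eqref{eq-flat} to a cutoff function
and the coordinates on each ball, as in \eqref{eq-lower}. This gives $j$ disjoint sets
of $\|T\|$-measure at least $c(n)>0$, which is impossible for a fixed $T$ and large $j$.
\end{ex}

\begin{ex}\label{ex-Ric}
Let $n\ge3$. We use necks of the type found in \cite{Aubry}. Fix a smooth nondecreasing
function $b$ with $b=-1$ on $(-\infty,-1]$ and $b=1$ on $[1,\infty)$. On
$\R\times S^{n-1}$ consider the metric $w(t)^2(dt^2+g_{S^{n-1}})$, where
$(\log w)'=b(t/\ell)$. Both ends are Euclidean. Since $|b|\le1$, the least Ricci
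curvature is the radial one, and $\rho=(n-1)b'(t/\ell)/(\ell w^2)$. Therefore
$\int\rho^{n/2}$ is a constant multiple of $\ell^{1-n/2}$. This quantity is scale
invariant and tends to zero as $\ell\to\infty$.

Join $j$ unit flat tori in a chain by such necks, taking $\ell$ large and then scaling
the necks down and placing them close together. The resulting closed manifolds have
bounded diameter, and $\int\rho^p\to0$ for any given $0<p\le n/2$. As in Example
\ref{ex-H}, no subsequence converges in the SWIF sense. Removing a fixed small ball
from one torus gives examples with nonempty boundary.
\end{ex}

\end{document}
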